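\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}

\begin{document}

\title[Tensor products with exterior powers]{Complete reducibility of tensor products with exterior powers for general linear groups in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L(\lambda)$ be a simple rational $\GL_n$-module in characteristic $p>2$ and let $V$ be the natural module. We determine all $\lambda$ and $k$ for which $L(\lambda)\otimes\Lambda^kV$ is completely reducible, and we find its summands in that case. The answer is read from a multisegment attached to $\lambda$. No regularity of $\lambda$ and no bound on $n$ or $k$ is assumed. This solves the complete reducibility problem for tensor products of simple modules in type $A$ when one factor is minuscule. As an application, we decide when Pieri induction of a simple module of a symmetric group is semisimple.
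\end{abstract}

\maketitle

\part{Introduction and preliminaries}

\section{Introduction}

\subsection{The multisegment $\fh(\lambda)$ and its cuts}

Let $F$ be an algebraically closed field of characteristic $p>2$. Let $G=\GL_n(F)$, with natural module $V$. For a dominant weight $\lambda=(\lambda_1,\ldots,\lambda_n)$, let $L(\lambda)$ be the simple rational $G$-module of highest weight $\lambda$.

It is an open problem to determine when $L(\lambda)\otimes L(\mu)$ is completely reducible, see \cite{BK01, Gr21}. Brundan and Kleshchev solved it for $L(\mu)=V$ \cite{BK00}. This article solves it for every minuscule $\mu$, that is, up to a determinant twist, for all the exterior powers $\Lambda^kV$. The case of two arbitrary factors is not settled here.

We need some notation for the answer. A {\it segment} is a non-empty word $\Delta=(a,a+1,\ldots,b)$ in the alphabet $\mathbb Z/p$. Its length $|\Delta|$ may exceed $p$. A {\it multisegment} is a finite multiset of segments, and repeated segments are treated as different members. To {\it insert} a letter $s$ in a multisegment, append $s$ to a longest segment ending in $s-1$. If no segment ends in $s-1$, add the new segment $(s)$.

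For a word $w=w_1\ldots w_n$, let $\fh(w)$ be the result of inserting $w_1,\ldots,w_n$ successively in the empty multisegment. Put
\[ w(\lambda)=(1-\lambda_1,\,2-\lambda_2,\,\ldots,\,n-\lambda_n) \bmod p, \qquad \fh(\lambda)=\fh(w(\lambda)). \]

A {\it cut} of a multisegment is a choice, for each member $\Delta$, of a factorization $\Delta=\Delta^L\Delta^R$ into a {\it left piece} and a {\it right piece}. Either piece may be empty. The {\it content} of the cut is the multiset of all letters of the left pieces, and its {\it size} is the number of those letters.

\subsection{Main results}

\begin{theorem}[=Theorems \ref{thm sufficient} and \ref{thm necessary}, and Lemma \ref{lem steinberg}] \label{thm main}
Let $\lambda$ be dominant and let $0\leq k\leq n$. Then $L(\lambda)\otimes\Lambda^kV$ is completely reducible if and only if the cuts of $\fh(\lambda)$ of size $k$ have pairwise distinct contents. In that case the module is multiplicity free, and its simple summands are in bijection with those cuts.
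\end{theorem}

The highest weights of the summands are computed in Section \ref{s sufficient}. The criterion can also be written as a list of inequalities.

\begin{corollary} \label{cor numerical}
The module $L(\lambda)\otimes\Lambda^kV$ fails to be completely reducible if and only if $\fh(\lambda)$ has two different members $\Delta,\Gamma$ such that, for some $i$ and $j$, the $i$-th letter of $\Delta$ equals the $j$-th letter of $\Gamma$ and
\[ 0\leq k-(i+j-1)\leq n-|\Delta|-|\Gamma|+\delta . \]
Here $\delta=1$ if $i<|\Delta|$ and $j<|\Gamma|$, and $\delta=0$ otherwise.
\end{corollary}

\begin{example}
\begin{itemize}
\item Let $p=7$ and $\lambda=(7,7,1,1,0,0)$. Then $w(\lambda)=(1,2,2,3,5,6)$ and $\fh(\lambda)=\{(1,2,3),(2),(5,6)\}$. Complete reducibility fails exactly for $k=2,3,4$.
\item Let $\lambda=(1,0,\ldots,0)$. Then $\fh(\lambda)=\{(0),(2,3,\ldots,n)\}$. For $k<n$ we recover the fact that $V\otimes\Lambda^kV$ is completely reducible exactly when $p\nmid k+1$.
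\end{itemize}
\end{example}

\begin{corollary}[=Corollary \ref{cor symmetric}]
Let $D_\lambda$ be the simple $FS_m$-module labelled by a $p$-restricted partition $\lambda$ of $m$, and let $k\geq1$. Then $\mathrm{Ind}_{S_m\times S_k}^{S_{m+k}}(D_\lambda\boxtimes\mathrm{sgn})$ is semisimple if and only if the condition of Theorem \ref{thm main} holds for $n=m+k$.
\end{corollary}

The main point of the proof is that the single multisegment $\fh(\lambda)$ constrains the highest weight vectors of $L(\lambda)\otimes\Lambda^kV$ for all $k$ (Proposition \ref{prop support}). We combine this with an extremal property of $\fh(\lambda)$, and argue by removing a letter from one end of $w(\lambda)$.

\subsection{Discussion of earlier work}

Serre proved that a tensor product of two semisimple modules is semisimple if the sum of their dimensions is less than $p+2$ \cite{Se94}. If the letters of $w(\lambda)$ are distinct, which forces $n\leq p$, complete reducibility in Theorem \ref{thm main} follows from the linkage principle. For $k=1$, our condition says that the segments of $\fh(\lambda)$ have distinct first letters. This is the criterion of \cite{BK00} that there is at most one conormal node of each residue. Gruber \cite{Gr21} proved a general reduction to restricted weights. For $p=2$ the classification in type $A$ is known, see \cite{BK01, Gr21}.

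The parallel question for restriction to $\GL_{n-1}$ was answered in \cite{BKS98}. Individual highest weight vectors in higher levels of that restriction are studied in \cite{Sh08}.

The insertion rule computes generic extensions of simple representations of a cyclic quiver, as in \cite{Re01, DD05}. We prove the facts about it that we use. For $p$-adic general linear groups, the idea of controlling all derivatives of a simple module by one multisegment is due to Chan \cite{Ch}, and $\fh(\lambda)$ plays the role of his highest derivative multisegment. The commuting operators in Section \ref{ss necessary} are those of Arakawa and Suzuki \cite{AS98}.

\subsection{Organization}

Section \ref{s words} proves the extremal property of $\fh(w)$, and Section \ref{s cuts} studies cuts. Section \ref{s normal} gives a necessary condition and a sufficient condition for a highest weight vector to exist. Sections \ref{s sufficient} and \ref{s necessary} prove the two directions of Theorem \ref{thm main} for restricted weights. Section \ref{s applications} treats arbitrary weights and symmetric groups.

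\section{The multisegment of a word} \label{s words}

\subsection{An extremal property}

Let $w=w_1\ldots w_n$ be a word. For $A\subset[1,n]$, let $w_A$ be the subword on the positions in $A$. The {\it content} of $A$ is the multiset of letters of $w_A$. A {\it factor} of a word is a block of consecutive letters.

A {\it chain} is a set of positions whose subword is a segment. A {\it decomposition} of $w$ is a partition of $[1,n]$ into chains, and its {\it type} is the resulting multisegment. Successive insertion produces a decomposition of type $\fh(w)$, which we call {\it greedy}.

For a multisegment $\fm$, a letter $s$ and $j\geq1$, define
\[ \varepsilon_{s,j}(\fm)=|\{(\Delta,i):\Delta\in\fm,\ i\leq j,\ \text{the $i$-th letter of $\Delta$ is } s\}| . \]

\begin{lemma} \label{lem extremal}
If $w$ has a decomposition of type $\fm$, then $\varepsilon_{s,j}(\fh(w))\leq\varepsilon_{s,j}(\fm)$ for all $s,j$. Equivalently, every segment occurs as a factor in $\fh(w)$ at least as often as in $\fm$.
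\end{lemma}

\begin{proof}
The two statements are equivalent because $\varepsilon_{s,j}$ is the number of letters $s$ minus the number of factors $(s-j,\ldots,s)$ of length $j+1$.

Suppose the given decomposition agrees with a greedy one on $[1,m-1]$ but not on $[1,m]$. The greedy one attaches $m$ to a chain $C\subset[1,m-1]$. The given one attaches it to another chain $C'$, possibly empty, with $|C'|\leq|C|$. Let $T,T'$ be the continuations of $C,C'$ in the given decomposition. Then $T'$ starts at $m$, and $T$ is empty or starts with the letter $w_m$.

For each $a\leq\min(|T|,|T'|)$, put the earlier of the $a$-th positions of $T$ and $T'$ in a set $T_1$, and the later one in a set $T_2$. Put the remaining positions of $T\cup T'$ in $T_1$. Replace $C\cup T$ and $C'\cup T'$ by $C\cup T_1$ and $C'\cup T_2$.

The new decomposition is greedy on $[1,m]$. If $|T|\geq|T'|$, the type is unchanged. Otherwise the last $|T'|-|T|$ letters of $T'$ move $|C|-|C'|$ places further from the start of their segment. So no $\varepsilon_{s,j}$ increases. Repeating this step proves the lemma.
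\end{proof}

\subsection{Duality and end letters} \label{ss ends}

Put $w^*=(-w_n,\ldots,-w_1)$, and extend this operation to multisegments and cuts. It exchanges left and right pieces. A multisegment is determined by its numbers of factors, so Lemma \ref{lem extremal} gives $\fh(w^*)=\fh(w)^*$. Hence we have:

\begin{corollary} \label{cor prepend}
The multisegment $\fh(w)$ is obtained from $\fh(w_2\ldots w_n)$ by prefixing $w_1$ to a longest segment starting with $w_1+1$, or by adding $(w_1)$ if there is no such segment.
\end{corollary}

We write $\Delta_-$ for the member of $\fh(w)$ produced in Corollary \ref{cor prepend}, and $\Delta_+$ for the member produced by inserting $w_n$ in $\fh(w_1\ldots w_{n-1})$. They may coincide. By construction,
\begin{equation} \label{eq longest}
\text{every member of $\fh(w)$ ending in $w_n-1$ is shorter than $\Delta_+$.}
\end{equation}

\part{Combinatorics of cuts}

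\section{Obstructed cuts and tame cuts} \label{s cuts}

For a cut $c$, let $\fl(c)$ and $\fr(c)$ be the multisegments of its non-empty left pieces and non-empty right pieces.

\subsection{Obstructions}

\begin{definition}
An {\it obstruction} of a cut is a triple $(U,\Delta,\Gamma)$, where $\Delta$ and $\Gamma$ are different members and $U$ is a non-empty word which is a prefix of $\Delta^R$ and a suffix of $\Gamma^L$. Its {\it length} is $|U|$. The {\it flip} of the cut is obtained by moving this prefix into $\Delta^L$ and this suffix into $\Gamma^R$.
\end{definition}

To {\it advance} a member means to move one letter from its right piece to its left piece. To {\it retract} it means the opposite.

\begin{lemma} \label{lem contents}
A cut $c$ is obstructed if and only if another cut has the same content.
\end{lemma}

\begin{proof}
A flip preserves the content. Conversely, let $c'\neq c$ have the content of $c$. To pass from $c$ to $c'$, one moves some prefixes of right pieces and some suffixes of left pieces, all in different members. The moved prefixes and the moved suffixes have the same total content.

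Let $W$ be a longest moved word. By duality, assume that it is a prefix. Its first letter occurs in a moved suffix. The part of that suffix from this letter onwards is a prefix of $W$, and so gives an obstruction.
\end{proof}

\begin{lemma} \label{lem short}
Suppose a multisegment has an obstructed cut of size $k$. Let $t$ be the least length of an obstruction of a cut of size $k$. Then $t\leq2$. If $t=2$, the multisegment has exactly two members.
\end{lemma}

\begin{proof}
Let $(U,\Delta,\Gamma)$ have length $t$. If $t\geq3$, advance $\Delta$ and retract $\Gamma$. This gives an obstruction of length $t-2$.

Suppose $t=2$ and there is a third member. Either advance it and retract $\Gamma$, or retract it and advance $\Delta$. One of these is possible, and it gives an obstruction of length $1$.
\end{proof}

The inequalities in Corollary \ref{cor numerical} list the sizes of the cuts with an obstruction of length $1$ or $2$. So that corollary follows from Theorem \ref{thm main} and the two lemmas above.

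\subsection{Tame cuts}

The condition that all cuts of one size are unobstructed does not suit an induction. We use a weaker condition on a single cut.

\begin{definition}
A cut is {\it tame} if the following hold.
\begin{itemize}
\item[(T1)] It is unobstructed.
\item[(T2)] There are no members $\Gamma\neq\Delta$, $\Phi\neq\Gamma$ and $\Psi\neq\Delta$ such that $\Phi^R$ is a non-empty factor of $\Gamma^L$ and $\Psi^L$ is a non-empty factor of $\Delta^R$.
\item[(T3)] If $|\Gamma^L|\geq p$ and $|\Gamma^R|\geq p$, then at most $p-2$ different letters occur in the members other than $\Gamma$.
\end{itemize}
\end{definition}

Tameness is preserved by duality.

\begin{lemma} \label{lem tame}
If all cuts of size $k$ of a multisegment are unobstructed, then they are all tame.
\end{lemma}

\begin{proof}
Suppose (T2) fails for a cut of size $k$. Let $a$ be the number of letters of $\Gamma^L$ after the factor $\Phi^R$, and let $b$ be the number of letters of $\Delta^R$ before the factor $\Psi^L$. By duality, assume $a\leq b$. Retract $\Gamma$ and advance $\Delta$, each $a$ times. The new right piece of $\Phi$ is a suffix of the old one. It is non-empty, even when $\Phi=\Delta$, because $a\leq b<|\Delta^R|$. It is also a suffix of the new left piece of $\Gamma$. This is an obstruction in size $k$.

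Suppose (T3) fails for $\Gamma$. Let $m\geq p-1$ be the total length of the other members, and let $\sigma_0=k-|\Gamma^L|\in[0,m]$. Fix a member $\Delta\neq\Gamma$. The interval
\[ J=[1,m]\cap[\sigma_0-p+1,\sigma_0+p] \]
contains at least $\min(m,p)$ integers. For $\sigma\in J$, there is a cut $c_\sigma$ of size $k$ with
\[ |\Gamma^L|=k-\sigma, \qquad |\Delta^L|=\min(\sigma,|\Delta|), \qquad \Gamma^R\neq\emptyset . \]
Let $\alpha,\gamma\in\mathbb Z$ lift the first letters of $\Delta,\Gamma$. In $c_\sigma$, the last letter of $\Delta^L$ minus the first letter of $\Gamma^R$ is the class of
\[ f(\sigma)=\alpha-\gamma-k-1+\sigma+\min(\sigma,|\Delta|). \]

The function $f$ increases in steps of $1$ or $2$. If $p\mid f(\sigma)$, then $c_\sigma$ has an obstruction of length $1$. Suppose $\sigma-1,\sigma\in J$ and $f$ jumps over a multiple of $p$ between them. Then in $c_\sigma$ we have $|\Delta^L|\geq2$, $|\Gamma^R|\geq2$ and $f(\sigma)\equiv1$, so there is an obstruction of length $2$. Hence the interval spanned by $f(J)$ contains no multiple of $p$.

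This forces $m=p-1$, $J=[1,m]$ and $f(1)\equiv1$, and all steps of $f$ on $J$ are equal to $1$. Since $m\geq2$, we get $|\Delta|=1$ and $\alpha\equiv\gamma+k$. This holds for every $\Delta\neq\Gamma$, so only one letter occurs outside $\Gamma$. As $1\leq p-2$, this is a contradiction.
\end{proof}

\subsection{Removing an end letter} \label{ss removing}

Let $c$ be a cut of $\fh(w)$ and put $s=w_n$. Deleting the last letter of $\Delta_+$ gives a cut $c_0$ of $\fh(w_1\ldots w_{n-1})$.

\begin{lemma} \label{lem right pieces}
Suppose $\Delta_+^R\neq\emptyset$ and $c_0$ is unobstructed. Then every right piece of $c_0$ ending in $s-1$ is shorter than $\Delta_+^R$. In particular, $\fr(c)$ is obtained by inserting $s$ in $\fr(c_0)$.
\end{lemma}

\begin{proof}
Suppose $\Phi\neq\Delta_+$, and $\Phi^R$ ends in $s-1$ and has length at least $|\Delta_+^R|$. By \eqref{eq longest}, the word $\Phi^Rs$ is a suffix of $\Delta_+$. Its part before $\Delta_+^R$ is a non-empty prefix of $\Phi^R$ and a suffix of $\Delta_+^L$. This obstructs $c_0$.
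\end{proof}

We say that the last letter of $w$ is {\it removable} for $c$ in either of the following cases:
\begin{itemize}
\item[(a)] $\Delta_+^R\neq\emptyset$;
\item[(b)] $\Delta_+^R=\emptyset$, and no right piece ends in $s-1$.
\end{itemize}
Removability of the first letter is defined dually, using $\Delta_-$.

\begin{lemma} \label{lem removal}
Let $c$ be tame and $n\geq1$.
\begin{enumerate}
\item The first letter or the last letter is removable.
\item If the last letter is removable, then $c_0$ is tame.
\item In case (b), $\fl(c)$ is obtained by inserting $s$ in $\fl(c_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If the last letter is not removable, then $\Delta_+=\Delta_+^L$. By \eqref{eq longest}, it contains a non-empty right piece of another member as a factor. Dually, if the first letter is not removable, then $\Delta_-=\Delta_-^R$ contains a non-empty left piece of another member. If both happen, then $\Delta_+\neq\Delta_-$, contrary to (T2).

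(2) Condition (T3) is clearly inherited. In case (a), so is (T1). For (T2), suppose the shortened $\Delta_+^R$ is a non-empty factor of $\Gamma^L$ with $\Gamma\neq\Delta_+$. By (T1) this factor is not a suffix, so it is followed by $s$. Thus $\Delta_+^R$ was already a factor of $\Gamma^L$, and (T2) is inherited.

In case (b), every letter $s-1$ in a right piece is followed by $s$. So an obstruction involving a suffix of the shortened $\Delta_+^L$ extends to an obstruction of $c$. Likewise, an occurrence of the shortened $\Delta_+^L$ in a right piece extends to an occurrence of $\Delta_+^L$. This gives (T1) and (T2).

(3) Suppose $\Gamma\neq\Delta_+$ and $\Gamma^L$ ends in $s-1$. If $\Gamma^R\neq\emptyset$, it starts with $s$, and $((s),\Gamma,\Delta_+)$ is an obstruction. So $\Gamma=\Gamma^L$, and we apply \eqref{eq longest}.
\end{proof}

\part{Representation theory}

\section{Normal subsets} \label{s normal}

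Until Section \ref{s applications}, the weight $\lambda$ is {\it restricted}, meaning that $0\leq\lambda_i-\lambda_{i+1}<p$ for all $i<n$. Write $L=L(\lambda)$, $w=w(\lambda)$ and $T=L\otimes\Lambda^kV$.

\subsection{Singular vectors}

Let $E_{ij}$ be the matrix units of $\mathfrak g=\mathfrak{gl}_n$. Let $\fn$ and $\fn^-$ be the strictly upper and strictly lower triangular subalgebras. A vector is {\it singular} if $\fn$ kills it. For $A=\{i_1<\cdots<i_k\}$, put $e_A=e_{i_1}\wedge\cdots\wedge e_{i_k}$, and let $\epsilon_A$ be its weight.

Besides Steinberg's tensor product theorem, we use the following standard facts, see \cite[II.2, II.3, II.6]{Ja03} and \cite{Sm82}.
\begin{itemize}
\item $L$ is simple as a $\mathfrak g$-module. Its singular vectors are the multiples of a highest weight vector $v$. It has a non-degenerate contravariant form.
\item For an interval $I\subset[1,n]$, the sum of the weight spaces of $L$ whose weights agree with $\lambda$ outside $I$ is the simple $\GL_I$-module $L(\lambda_I)$. This holds for any dominant $\lambda$.
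\item If $L(\nu)$ and $L(\nu')$ are in the same block, then $w(\nu')$ is a permutation of $w(\nu)$.
\end{itemize}
Adding a constant to all letters of a word affects none of our statements. So we identify $w(\lambda_I)$ with $w_I$.

For a finite-dimensional $G$-module $E$, a singular vector of $L\otimes E$ is determined by its component in $v\otimes E$, which we call its {\it leading term}. Indeed, expand a non-zero singular vector according to the weights of $E$. The component for a minimal weight that occurs lies in $L^{\fn}\otimes E=v\otimes E$.

Hence a singular weight vector of $T$ has weight $\lambda+\epsilon_A$ for some $k$-element set $A$, and it is unique up to a scalar. We call $A$ {\it normal} for $w$ if such a vector exists. We then denote by $v_A$ the one with leading term $v\otimes e_A$.

\begin{lemma} \label{lem basic}
\begin{enumerate}
\item Each $v_A$ is a highest weight vector for $G$. Every simple submodule or quotient of $T$ has restricted highest weight.
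\item If $A$ is normal for $w$ and $I$ is an interval, then $A\cap I$ is normal for $w_I$.
\item If $A\subset[1,n-1]$ is normal for $w_1\ldots w_{n-1}$, then it is normal for $w$.
\item $A$ is normal for $w$ if and only if $\{n+1-i:i\notin A\}$ is normal for $w^*$. Complete reducibility is preserved under $(w,k)\mapsto(w^*,n-k)$.
\item If $T$ is completely reducible, so are the corresponding modules for $(w_1\ldots w_{n-1},k)$ and $(w_2\ldots w_n,k-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The upper unitriangular group acts on $T^{\fn}$ with its Frobenius kernel acting trivially. So it changes weights only by multiples of $p$. The weights $\lambda+\epsilon_A$ are distinct modulo $p$, and hence the action is trivial. For the same reason, a simple submodule $L(\nu^0)\otimes L(\nu^1)^{\mathrm{Fr}}$ with $\nu^0$ restricted has $\dim L(\nu^1)=1$. Quotients follow by contravariant duality.

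(2) Project $v_A$ to the $\GL_I$-direct summand $L(\lambda_I)\otimes(\Lambda^{|A\cap I|}V_I\wedge e_{A\setminus I})$, where $V_I$ is spanned by the $e_i$ with $i\in I$. The leading term survives.

(3) The subspace $L(\lambda_{[1,n-1]})\otimes\Lambda^kV_{[1,n-1]}$ is killed by all $E_{jn}$ with $j<n$.

(4) Twist by the inverse transpose composed with the reversal of the basis. This automorphism preserves $\fn$. It turns $L(\lambda)$ into $L(-\lambda_n,\ldots,-\lambda_1)$ and $\Lambda^kV$ into $\Lambda^{n-k}V\otimes\det^{-1}$.

(5) The subspace in (3) is the sum of the weight spaces whose last coordinate has the least possible value $\lambda_n$. Each simple summand of $T$ contributes to it zero or a simple $\GL_{n-1}$-module. The other assertion follows from (4).
\end{proof}

\subsection{A necessary condition} \label{ss necessary}

\begin{proposition} \label{prop support}
Let $A$ be normal for $w$, with complement $B$. Let $\fm$ be the type of any decomposition of $w$. Then $\fm$ has cuts $c,c'$ such that $w_A$ has a decomposition of type $\fl(c)$ and $w_B$ has a decomposition of type $\fr(c')$.
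\end{proposition}

\begin{proof}
By Lemma \ref{lem basic}(4), it suffices to find $c$. Let $\Omega=\sum E_{ij}\otimes E_{ji}$. For a $\mathfrak g$-module $M$, number the factors of $M\otimes V^{\otimes k}$ from $0$ to $k$ and put
\[ X_a=1-\sum_{0\leq b<a}\Omega_{ba} \qquad (1\leq a\leq k). \]
These operators commute with each other and with $\mathfrak g$, and are self-adjoint for contravariant forms. Embed $\Lambda^kV$ in $V^{\otimes k}$ by antisymmetrization.

\smallskip\noindent
{\bf Step 1: a module in characteristic zero.} Choose pairwise distinct integers $y_i\equiv w_i \pmod p$ which increase by $1$ along each chain of the decomposition. Put $x_i=i-y_i$, so that $x\equiv\lambda\pmod p$. Let $M(x)$ be the Verma module over $\mathbb C$, with simple quotient $L_{\mathbb C}$. Call a set of positions {\it initial} if it meets every chain in an initial part.

The module $M(x)\otimes\Lambda^aV$ has a Verma flag with factors $M(x+\epsilon_C)$, where $|C|=a$. Since the $y_i$ are distinct integers, these factors have distinct central characters.

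Suppose $C$ is not initial. Then there are consecutive positions $i<j$ of a chain with $i\notin C$ and $j\in C$. As $y_j-y_i=1$, Verma's theorem \cite[4.6]{Hu08} gives a proper submodule $M(x-\epsilon_i+\epsilon_j)$ of $M(x)$. Its tensor product with $\Lambda^aV$ also has the factor $M(x+\epsilon_C)$. So the central character of $x+\epsilon_C$ does not occur in $L_{\mathbb C}\otimes\Lambda^aV$.

On the factor $M(x+\epsilon_i)$ of $M(x)\otimes V$, the operator $X_1$ acts by $y_i$. Iterating, consider a joint generalized eigenspace of $X_1,\ldots,X_a$ in $L_{\mathbb C}\otimes V^{\otimes a}$ with eigenvalues $u_1,\ldots,u_a$. Its central character is obtained from the multiset $\{y_i\}$ by successively lowering entries $u_1,\ldots,u_a$ by $1$. It is the central character of $x+\epsilon_C$ only if $\{u_1,\ldots,u_a\}=\{y_i:i\in C\}$ as multisets.

Let $\mathcal U$ be the finite set of joint eigenvalues $u=(u_1,\ldots,u_k)$ in whose generalized eigenspace $L_{\mathbb C}\otimes\Lambda^kV$ has a non-zero projection. We have $\Lambda^kV\subset\Lambda^aV\otimes V^{\otimes(k-a)}$ for all $a$. So for $u\in\mathcal U$, each $\{u_1,\ldots,u_a\}$ comes from an initial set. Therefore the word $u\bmod p$ has a decomposition of type $\fl(c)$ for some cut $c$ of $\fm$.

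\smallskip\noindent
{\bf Step 2: reduction modulo $p$.} Suppose $w_A$ is not the reduction of any $u\in\mathcal U$. For each $u$, choose an index $a(u)$ at which they differ. For large $N$, the integer polynomial
\[ P(X)=\prod_{u\in\mathcal U}(X_{a(u)}-u_{a(u)})^N \]
kills $L_{\mathbb C}\otimes\Lambda^kV$, and $P(w_A)\neq0$ in $F$.

Thus $P(X)(M(x)\otimes\Lambda^kV)$ lies in the radical of the contravariant form on $M(x)\otimes V^{\otimes k}$. This is an identity over $\mathbb Z$ for the lattice generated from the highest weight vector by the $E_{ij}$. After tensoring with $F$, that lattice maps onto $L$, compatibly with the forms. Hence $P(X)$ kills $T$.

\smallskip\noindent
{\bf Step 3: the leading term.} Write $A=\{i_1<\cdots<i_k\}$ and $z=v\otimes e_{i_1}\otimes\cdots\otimes e_{i_k}$. In $\Omega_{0a}z$, the terms are $\lambda_{i_a}z$ and one term containing $E_{i_aj}v$ for each $j<i_a$. Modulo $\fn^-(L\otimes V^{\otimes k})$, we may move $E_{i_aj}$ to the other factors with a change of sign. This gives
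\[ \Omega_{0a}z\equiv(\lambda_{i_a}-i_a+1)z-\sum_{1\leq b<a}\Omega_{ba}z , \]
that is, $X_az\equiv w_{i_a}z$. The singular vector $v_A$ is orthogonal to $\fn^-(L\otimes V^{\otimes k})$. So
\[ 0=\langle P(X)v_A,z\rangle=\langle v_A,P(X)z\rangle=P(w_A)\langle v_A,z\rangle\neq0, \]
a contradiction.
\end{proof}

\subsection{A sufficient condition}

\begin{proposition} \label{prop extend}
Let $A\subset[1,n-1]$ be normal for $w_1\ldots w_{n-1}$. Put $B=[1,n-1]\setminus A$ and $s=w_n$. Suppose every suffix of $w_B$ has at least as many letters $s$ as letters $s-1$. Then $A\cup\{n\}$ is normal for $w$.
\end{proposition}

\begin{proof}
Let $L_0=L(\lambda_{[1,n-1]})\subset L$, $V_0=V_{[1,n-1]}$ and $k=|A|+1$. Let $z\in L_0\otimes\Lambda^{k-1}V_0$ be the singular vector with leading term $v\otimes e_A$. Let $S$ be the space of $\mathfrak{gl}_{n-1}$-singular vectors
\[ y=\sum_{i<n}e_i^*\otimes y_i\in V_0^*\otimes L_0\otimes\Lambda^kV_0 \]
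of the same weight as $z$. It contains the vector $y^0$ with $y^0_i=z\wedge e_i$.

Write $E^L_{ij}$ and $E^\Lambda_{ij}$ for the actions on the simple module and on the exterior power. The operator
\[ (Dy)_j=\sum_{i<n}E^L_{ji}y_i-\lambda_ny_j \]
commutes with $\mathfrak{gl}_{n-1}$ and so preserves $S$. For $y\in S$, the vector
\[ z'=z\wedge e_n-\sum_{i<n}E^L_{ni}y_i\in T \]
is $\mathfrak{gl}_{n-1}$-singular, and $E_{jn}z'=y^0_j-(Dy)_j$ for $j<n$. So it suffices to solve $Dy=y^0$ in $S$.

A vector $y\in S$ is determined by its leading term. This consists of the coefficients $c_j$ of $v\otimes(e_A\wedge e_j)$ in $y_j$, for $j\in B$. Singularity gives $E^L_{ji}y_i=y_j-E^\Lambda_{ji}y_i$ for $j<i$. The terms $E^L_{ji}y_i$ with $i<j$ have no leading term. Hence $D$ acts on the coefficients by
\[ (Dc)_j=(s-1-w_j)c_j-\sum_{i\in B,\,i>j}c_i . \]
All coefficients of $y^0$ are $1$. For an indeterminate $u$, let $c_j(u)$ be the coefficients of $(D+u)^{-1}y^0\in S\otimes F(u)$. Descending induction on $j\in B$ gives
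\[ 1+\sum_{i\in B,\,i\geq j}c_i(u)=\prod_{i\in B,\,i\geq j}\frac{u+s-w_i}{u+s-1-w_i}. \]
By the hypothesis, these products have no pole at $u=0$. So $(D+u)^{-1}y^0$ has no pole at $u=0$, and its value there is the required solution.
\end{proof}

\section{Unobstructed cuts and complete reducibility} \label{s sufficient}

\subsection{The normal subset of a tame cut}

\begin{proposition} \label{prop unique}
Let $c$ be a tame cut of $\fh(w)$. Then exactly one normal set $A(c)$ has the content of $c$. If $B$ is its complement, then $\fh(w_{A(c)})=\fl(c)$ and $\fh(w_B)=\fr(c)$.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. By duality and Lemma \ref{lem removal}, we may assume that the last letter $s$ is removable. Then $c_0$ is tame.

\smallskip\noindent
{\it Existence.} In case (a), take $A(c)=A(c_0)$. It is normal by Lemma \ref{lem basic}(3), and the last assertion follows from Lemma \ref{lem right pieces}.

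In case (b), take $A(c)=A(c_0)\cup\{n\}$. The word $w_B$ has a decomposition of type $\fr(c)$, in which no chain ends in $s-1$. So the letters $s-1$ of $w_B$ are matched injectively with later letters $s$, and Proposition \ref{prop extend} applies. The last assertion follows from Lemma \ref{lem removal}(3).

\smallskip\noindent
{\it Uniqueness.} Let $A$ be any normal set with the content of $c$, and now let $B$ be its complement. By Proposition \ref{prop support} and Lemma \ref{lem contents},
\[ (*)\quad w_A \text{ and } w_B \text{ have decompositions of types } \fl(c) \text{ and } \fr(c). \]
By Lemma \ref{lem basic}(2) and induction, it suffices to prove that $n\notin A$ in case (a) and $n\in A$ in case (b).

In case (b), suppose $n\notin A$. Proposition \ref{prop support} for $w_1\ldots w_{n-1}$ then gives a cut of $\fh(w)$ with the content of $c$ and with $\Delta_+^R\neq\emptyset$. This contradicts Lemma \ref{lem contents}.

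In case (a), suppose $n\in A$. In $(*)$, the position $n$ ends a chain spelling some $\Gamma^L$. Let $j=|\Gamma^L|$. Deleting $n$ gives a decomposition of $w_1\ldots w_{n-1}$. Since $\fl(c)=\fl(c_0)$, Lemma \ref{lem extremal} gives
\[ \varepsilon_{s,j}(\fl(c))\leq\varepsilon_{s,j}(\fh(w_1\ldots w_{n-1}))\leq\varepsilon_{s,j}(\fl(c))-1+\varepsilon_{s,j}(\fr(c)). \]
So some right piece has a prefix of length at most $j$ ending in $s$. That prefix is a suffix of $\Gamma^L$, and by (T1) the right piece is $\Gamma^R$. As $\Gamma^R$ starts with $s+1$, we get $|\Gamma^L|\geq p$ and $|\Gamma^R|\geq p$.

By (T3), the other members have length at most $p-2$. If $\Delta_+\neq\Gamma$, then $\Delta_+^R$ is a suffix of $\Gamma^L$, contrary to (T1). Thus $\Delta_+=\Gamma$.

Call a letter {\it private} if it occurs in no member other than $\Gamma$. By (T3), there are at least two private letters. Let $x_1<\cdots<x_N$ be the positions carrying private letters. They all lie on the greedy chain $C$ spelling $\Gamma$, and consecutive ones carry different letters.

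\smallskip\noindent
{\it Claim:} If $x_{i+1}\in A$, then $x_i\in A$.

\smallskip\noindent
{\it Proof of Claim:} Let $I=[x_i,x_{i+1}]$. Decompose $w_I$ into the chain $C\cap I$ and singletons. Since $A\cap I$ is normal, it has the content of a cut of this type. Each of the letters $w_{x_i}$ and $w_{x_{i+1}}$ occurs only once in $w_I$. A left piece containing the second also contains the first. This proves the claim.

\smallskip
Since $\Gamma^R$ contains a private letter, the claim shows that $x_N\in B$. In $(*)$, the position $x_N$ must lie on the chain $C'\subset B$ spelling $\Gamma^R$, and it carries the last private letter of that chain. Follow $C$ up to $x_N$, and then follow $C'$. We obtain a chain which spells $\Gamma$ and avoids $n$. But all members of $\fh(w_1\ldots w_{n-1})$ are shorter than $\Gamma$. This contradicts Lemma \ref{lem extremal}.
\end{proof}

The proof computes $A(c)$. One repeatedly deletes a removable end letter, and puts its position in $A(c)$ exactly when the letter is deleted from a left piece.

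\subsection{The decomposition}

\begin{theorem} \label{thm sufficient}
Suppose the cuts of $\fh(\lambda)$ of size $k$ have distinct contents. Then
\[ L(\lambda)\otimes\Lambda^kV\cong\bigoplus_{c}L(\lambda+\epsilon_{A(c)}), \]
where $c$ runs over those cuts.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem contents} and \ref{lem tame}, all the cuts are tame. By Propositions \ref{prop support} and \ref{prop unique}, the normal sets of size $k$ are exactly the sets $A(c)$.

Suppose $w_A$ contains the letter $r$ exactly $d_r$ times. The multiset of letters of $w(\lambda+\epsilon_A)$ determines all the differences $d_{r+1}-d_r$. Together with $k$, these determine the content of $A$. So different sets $A(c)$ belong to different blocks.

Each non-zero block component $T'$ of $T$ therefore has a single singular line, say of weight $\nu$. Then $\nu$ is the unique maximal weight of $T'$ and has multiplicity one, and the socle of $T'$ is $L(\nu)$. As $T'$ is contravariantly self-dual, its head is also $L(\nu)$. Since $L(\nu)$ occurs only once in $T'$, we have $T'=L(\nu)$.
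\end{proof}

\section{Obstructed cuts and failure of complete reducibility} \label{s necessary}

\subsection{A constraint on simple summands}

\begin{lemma} \label{lem constraint}
Let $A\subset[1,n-1]$, and suppose $L(\lambda+\epsilon_A)$ is a direct summand of $T$. Let $B$ be the complement of $A$ in $[1,n]$, let $s=w_n$, and let $I=[x,n]$. Let $j$ be the length of the chain containing $n$ in a greedy decomposition of $w_{B\cap I}$. If $\fh(w_{A\cap I})$ has a segment of length at least $j$ ending in $s$, then
\[ \varepsilon_{s+1,j}(\fh(w_{A\cap I}))\geq1. \]
\end{lemma}

\begin{proof}
The weight $\nu=\lambda+\epsilon_A$ is restricted by Lemma \ref{lem basic}(1). By adjunction, $L\otimes\det$ embeds in $L(\nu)\otimes\Lambda^{n-k}V$. So $B$ is normal for $w'=w(\nu)$, and $B\cap I$ is normal for $w'_I$.

The word $w'$ is obtained from $w$ by lowering the letters in $A$ by $1$. Thus greedy decompositions of $w_{A\cap I}$ and $w_{B\cap I}$ together give a decomposition of $w'_I$. It has a chain in $A\cap I$ of length at least $j$ ending in $s-1$. Move the position $n$ to the end of that chain. The new type $\fm$ satisfies
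\[ \varepsilon_{s,j}(\fm)=\varepsilon_{s,j}(\fh(w_{B\cap I}))+\varepsilon_{s+1,j}(\fh(w_{A\cap I}))-1. \]
On the other hand, Proposition \ref{prop support} and Lemma \ref{lem extremal} give a cut $c$ of $\fm$ with
\[ \varepsilon_{s,j}(\fh(w_{B\cap I}))\leq\varepsilon_{s,j}(\fl(c))\leq\varepsilon_{s,j}(\fm). \qedhere \]
\end{proof}

\subsection{The general case}

\begin{theorem} \label{thm necessary}
If two different cuts of $\fh(\lambda)$ of size $k$ have the same content, then $L(\lambda)\otimes\Lambda^kV$ is not completely reducible.
\end{theorem}

\begin{proof}
Take a counterexample with $n$ minimal. By Lemmas \ref{lem basic}(5) and \ref{lem contents}, the multisegment $\fh(w_1\ldots w_{n-1})$ has no obstructed cut of size $k$, and $\fh(w_2\ldots w_n)$ has none of size $k-1$.

Choose a cut $c$ of $\fh(w)$ of size $k$ and an obstruction $(U,\Delta,\Gamma)$ with $t=|U|$ as small as possible. By Lemma \ref{lem short}, $t\leq2$. Mark the letters of the two copies of $U$.

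\smallskip\noindent
{\bf Step 1: an end letter is marked.} Suppose the last letter of $\Delta_+$ is unmarked. By the minimality of $n$, it does not lie in a right piece. So $\Delta_+=\Delta_+^L$ and $\Delta_+\neq\Delta,\Gamma$. Dually, if the first letter of $\Delta_-$ is unmarked, then $\Delta_-=\Delta_-^R$ and $\Delta_-\neq\Delta,\Gamma$.

If both are unmarked, retract $\Delta_+$ and advance $\Delta_-$. The obstruction remains, and the last letter of $\Delta_+$ is now in a right piece, which we have excluded. So at least one of the two letters is marked. If $t=2$, both are marked, since there is no third member.

After applying duality and a flip if necessary, we may assume
\[ \Delta=\Delta_+, \qquad \Delta^R=U . \]
Thus $U$ and $\Gamma^L$ end in $s=w_n$.

\smallskip\noindent
{\bf Step 2: a simple summand.} The cut $c_0$ has size $k$, and is tame by Lemma \ref{lem tame}. Let $A=A(c_0)$ and $B=[1,n]\setminus A$. Then $A$ is normal for $w$. As $T$ is completely reducible, $v_A$ generates a simple summand $L(\lambda+\epsilon_A)$. By Proposition \ref{prop unique},
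\[ \fh(w_A)=\fl(c), \qquad \fh(w_{B\setminus\{n\}})=\fr(c_0). \]
By Lemma \ref{lem right pieces}, all segments of $\fr(c_0)$ ending in $s-1$ have length less than $t$. By Corollary \ref{cor prepend}, the same holds for the multisegment of every suffix of $w_{B\setminus\{n\}}$. Hence the integer $j$ in Lemma \ref{lem constraint} is at most $t$, for every $I$.

\smallskip\noindent
{\bf Step 3: contradicting Lemma \ref{lem constraint}.} We distinguish three cases.
\begin{itemize}
\item {\it Case 1: $t=1$.} Here $j=1$. Take $I=[x,n]$ shortest such that $\fh(w_{A\cap I})$ has a segment ending in $s$. It exists because $\Gamma^L\in\fh(w_A)$. By Corollary \ref{cor prepend}, the position $x$ creates a new segment $(s)$. So no segment of $\fh(w_{A\cap I})$ starts with $s+1$, and $\varepsilon_{s+1,1}(\fh(w_{A\cap I}))=0$.

\item {\it Case 2: $t=2$ and $\Delta_-=\Delta$.} Then $\Delta=U$ and $w_A=\Gamma^L$. Let $I$ start at the second last element of $A$. Then $w_{A\cap I}=(s-1,s)$. It has no letter $s+1$, since $p>2$.

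\item {\it Case 3: $t=2$ and $\Delta_-=\Gamma$.} Then $\Gamma^L=U$ and $k=|\Delta|$. Duality preserves this configuration and exchanges $\Delta$ and $\Gamma$. So we may assume from the start that $|\Delta|\leq|\Gamma|$.

If $|\Delta|\geq p$, consider the cut with $|\Gamma^L|=|\Delta^R|=(p+3)/2$. It has size $k$. The last letter of its $\Gamma^L$ is $s+(p-1)/2$, and the first letter of its $\Delta^R$ is $s-(p+1)/2$. These are equal, contrary to $t=2$.

So $|\Delta|<p$, and in $c$ the piece $\Delta^L$ ends in $s-2$ and has length at most $p-3$. Hence $\fh(w_A)=\fl(c)$ has no letter $s+1$. Take $I=[1,n]$.
\end{itemize}
In each case, $\fh(w_{A\cap I})$ has a segment of length at least $j$ ending in $s$, while $\varepsilon_{s+1,j}(\fh(w_{A\cap I}))=0$. This contradicts Lemma \ref{lem constraint}.
\end{proof}

\section{Arbitrary weights and symmetric groups} \label{s applications}

\subsection{Arbitrary dominant weights}

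Write a dominant weight as $\lambda=\lambda^0+p\lambda^1$, with $\lambda^0$ restricted and $\lambda^1$ dominant. Then $w(\lambda)=w(\lambda^0)$. The following lemma completes the proof of Theorem \ref{thm main}. It is a special case of the reduction in \cite{Gr21}, and has a short proof here.

\begin{lemma} \label{lem steinberg}
The module $L(\lambda)\otimes\Lambda^kV$ is completely reducible if and only if $T^0=L(\lambda^0)\otimes\Lambda^kV$ is. In that case, the highest weights of their summands differ by $p\lambda^1$.
\end{lemma}

\begin{proof}
We have $L(\lambda)\otimes\Lambda^kV\cong T^0\otimes L(\lambda^1)^{\mathrm{Fr}}$. If $T^0$ is completely reducible, its summands are restricted by Lemma \ref{lem basic}(1), and Steinberg's theorem applies.

Conversely, if the product is completely reducible, then $T^0$ is completely reducible over the Frobenius kernel $G_1$. So it is a direct sum of $G$-modules $L(\nu)\otimes\mathrm{Hom}_{G_1}(L(\nu),T^0)$ with $\nu$ restricted. The singular lines of $T^0$ have distinct weights modulo $p$. Hence each multiplicity space has dimension at most one.
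\end{proof}

\subsection{Pieri induction}

Let $e$ denote the Schur functor. It is exact, and it takes tensor products to modules induced from Young subgroups. The module $D_\nu=eL(\nu)$ is simple if the partition $\nu$ is $p$-restricted, and is zero otherwise.

\begin{corollary} \label{cor symmetric}
Let $\lambda$ be a $p$-restricted partition of $m$, let $k\geq1$, and let $n=m+k$. Then $\mathrm{Ind}_{S_m\times S_k}^{S_n}(D_\lambda\boxtimes\mathrm{sgn})$ is semisimple if and only if the cuts of $\fh(\lambda_1,\ldots,\lambda_n)$ of size $k$ have distinct contents.
\end{corollary}

\begin{proof}
The induced module is $eT$, so it is semisimple when $T$ is completely reducible.

Conversely, suppose $eT$ is semisimple, and let $S$ be the socle of $T$. By Lemma \ref{lem basic}(1), the functor $e$ kills no simple submodule or quotient of $T$. Let $N$ be a complement of $eS$ in $eT$. The submodule $T'\subset T$ generated by $N$ satisfies $eT'=N$. So $T'\cap S=0$, and hence $T'=0$. Thus $e(T/S)=0$, which forces $T=S$. Now apply Theorem \ref{thm main}.
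\end{proof}

\end{document}
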